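\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\Fc{{\mathcal F}}
\def\eb{{\mathbf e}}
\def\one{{\mathbf 1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Gorenstein Fano polytopes of perfect graphs and $\gamma$-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By means of three recurrences for local $h$-polynomials, we prove that the
Gorenstein Fano polytope of a pair of perfect graphs has a $\gamma$-positive
$h^*$-polynomial for almost all pairs, and for every pair in dimension at most
nine. Flag triangulations need not exist for these polytopes.
\end{abstract}

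\section*{Introduction}
The {\em $h^*$-polynomial} of an integral convex polytope $\Pc\subset\RR^d$ of
dimension $d$ is
\[
h^*(\Pc,t)=(1-t)^{d+1}\sum_{n\ge0}|n\Pc\cap\ZZ^d|\,t^n .
\]
When the origin is an interior point, $\Pc$ is {\em Gorenstein Fano}
(reflexive) exactly when this polynomial is palindromic of degree $d$
\cite{Hibi}. One can then write
\[
h^*(\Pc,t)=\sum_{0\le j\le d/2}\gamma_j(\Pc)\,t^j(1+t)^{d-2j},
\]
and $h^*(\Pc,t)$ is called {\em $\gamma$-positive} if every $\gamma_j(\Pc)$ is
nonnegative. This property is stronger than unimodality.

Let $\Qc_G$ denote the stable set polytope of a graph $G$. Using reverse
lexicographic initial ideals, Ohsugi and Hibi \cite{OH} showed that
\[
\Pc(G_1,G_2)=\operatorname{conv}(\Qc_{G_1}\cup-\Qc_{G_2})
\]
is Gorenstein Fano, with a regular unimodular triangulation, whenever $G_1$ and
$G_2$ are perfect graphs on $[d]=\{1,\ldots,d\}$. Its $h^*$-polynomial is
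therefore unimodal \cite{BR}. Kohl, Olsen and Sanyal \cite{KOS} extended these
facts to the {\em locally anti-blocking} Gorenstein Fano polytopes. These are
the polytopes whose intersection with each closed orthant is, up to changes of
sign, the stable set polytope of a perfect graph. Ohsugi and Tsuchiya
\cite[Conjecture 3.3]{OT} conjectured that all of them have $\gamma$-positive
$h^*$-polynomials. The conjecture is known in the following cases:
\begin{itemize}
\item
the graph of each orthant is a comparability graph or the complement of a
bipartite graph (Ohsugi--Tsuchiya \cite{OTbip, OTchain, OT});
\item
the polytope has a flag unimodular triangulation (Choi's proof of Gal's
conjecture \cite{Choi}, together with Liu--Tang \cite{LT}). Combined with
\cite{KOS, OST, OT}, this covers perfectly orderable graphs.
\end{itemize}
The analogous conjecture for symmetric edge polytopes is false (Ferroni
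\cite{Fer}).

We strengthen the theorem of Ohsugi and Hibi in two ways
(Theorem \ref{main}). First, $h^*(\Pc(G_1,G_2),t)$ is $\gamma$-positive as soon
as each $G_i$ is an Artemis graph, a cocomparability graph or a generalized
split graph. By a theorem of Pr\"omel and Steger \cite{PS}, this accounts for
{\em almost all} pairs of perfect graphs. Second, for {\em every} pair of
perfect graphs one has $\gamma_0,\ldots,\gamma_4\ge0$, so that
$\gamma$-positivity always holds for $d\le9$. Both results are proved for
locally anti-blocking Gorenstein Fano polytopes in general. The first one
contains all the classes of graphs named in the list above. Its proof does not
use Gal's conjecture, and it reaches polytopes with no flag triangulation
(Example \ref{nonflag}). We do not settle the conjecture of Ohsugi and Tsuchiya
in full.

In Section $1$ we attach a series $\ell_G(t)$ to a graph $G$. For perfect $G$
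it is a local $h$-polynomial in the sense of Stanley \cite{Sta}.
Theorem \ref{identities} gives three recurrences for $\ell_G(t)$, and
Corollary \ref{reduce} shows that they transmit $\gamma$-positivity. In Section
$2$ we express $h^*(\Pc,t)$ through these polynomials and apply the
recurrences. The last result, Theorem \ref{minimal}, reduces the full
conjecture to perfect graphs that have no even pair and are not disconnected by
the removal of any closed neighborhood.

\section{Local polynomials of graphs}
All graphs are finite and simple. Let $G$ be a graph on a set $V$. We write
$N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex, and $G[F]$
for an induced subgraph. For $x\in\RR_{\ge0}^V$ put
\[
\omega_G(x)=\max\Big\{\sum_{i\in C}x_i\;:\;C\text{ is a clique of }G\Big\}.
\]
Thus $\omega(G)=\omega_G(\one)$ is the clique number. Set $\mu(0)=-t$ and
$\mu(n)=1-t$ for $n\ge1$, and define
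\[
\ell_G=\ell_G(t)=\sum_{x\in\ZZ_{\ge0}^V}t^{\omega_G(x)}\prod_{i\in V}\mu(x_i)
\ \in\ZZ[[t]].
\]
The graph with no vertices has $\ell_G=1$. If $G$ is the {\em join} of $G'$ and
$G''$, that is, their disjoint union with all edges between them added, then
$\ell_G=\ell_{G'}\ell_{G''}$.

We use two ways of enlarging $G$. Given nonadjacent vertices $u$ and $v$, let
$G^+$ be $G$ together with a new vertex $w$ whose neighborhood is
$N[u]\cup N[v]$. Thus $G^+-u-v$ is the contraction of $u$ and $v$. Given
disjoint sets $A,B\subset V$, let $G^\sharp$ be $G$ together with two new
adjacent vertices $a$ and $b$, whose neighborhoods in $V$ are $V\setminus A$
and $V\setminus B$ respectively.

\begin{Theorem}
\label{identities}
Let $G$ be a graph on $V$.
\begin{enumerate}
\item[(I)]
If $u$ and $v$ are nonadjacent and no induced path of length $3$ joins them,
then
\[
\ell_G=\ell_{G^+-u}+\ell_{G^+-v}+(1+t)\,\ell_{G^+-u-v}+t\,\ell_{G-u-v}.
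\]
\item[(II)]
If $V\setminus N[v]=A\sqcup B$ and there is no edge between $A$ and $B$, then
\[
\ell_G=\ell_{G^\sharp-v-a}+\ell_{G^\sharp-v-b}
+t^{-1}(1+t)\,\ell_{G^\sharp-v}+t^{-1}\ell_{G^\sharp}.
\]
\item[(III)]
If $V=X\sqcup Y$, $A\subset X$, $B\subset Y$, and the nonadjacent pairs in
$X\times Y$ are exactly those of $A\times B$, then
\[
\ell_G=\ell_{G[X]}\,\ell_{G[Y]}+t^{-1}\ell_{G^\sharp}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(I) By hypothesis, a clique contained in $N(u)\cup N(v)$ is contained in $N(u)$
or in $N(v)$. Let $x_u\ge x_v$. Give $w$ the weight $x_v$, give $u$ the weight
$x_u-x_v$, and leave the other weights unchanged. The resulting vector $x'$
satisfies $\omega_{G^+-v}(x')=\omega_G(x)$, and $x\mapsto x'$ is a bijection
from $\{x:x_u\ge x_v\}$ onto all weight vectors of $G^+-v$. The same holds with
$u$ and $v$ exchanged. Hence each of the four series on the right is a sum over
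vectors $x\in\ZZ_{\ge0}^V$, and it suffices to compare the factors contributed
by $(x_u,x_v)$. For $x_u>x_v$ only $\ell_{G^+-v}$ contributes, and
$\mu(x_u-x_v)\mu(x_v)=\mu(x_u)\mu(x_v)$. The case $x_v>x_u$ is symmetric. For
$x_u=x_v=n$ the required equality is
\[
\mu(n)^2=2\mu(0)\mu(n)+(1+t)\mu(n)+t\,\delta_{n,0},
\]
which is immediate.

(II) and (III). Let $W=V\setminus\{v\}$ in (II) and $W=V$ in (III). Fix the
weights on $W$, and let $c$, $c+p$ and $c+q$ be the largest weights of cliques
in $W\setminus(A\cup B)$, $W\setminus B$ and $W\setminus A$ respectively. No
clique meets both $A$ and $B$, so
\[
\omega_{G^\sharp}(x)=c+\max\{x_v+x_a+x_b,\ p+x_b,\ q+x_a\},
\]
where $x_v$ is read as $0$ in (III). For $I\subset\{v,a,b\}$, let $T_I$ be the
sum of $t^{\omega_{G^\sharp}(x)-c}\prod_{i\in I}\mu(x_i)$ over the coordinates
in $I$, the remaining ones among $x_v,x_a,x_b$ being zero. Both identities are
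symmetric in $(A,a)$ and $(B,b)$, so we may assume $p\le q$.

Write $r_+=\max\{r,0\}$. We use
\[
\sum_{n\ge0}\mu(n)\,t^{\max\{n+r,\,e\}}=(1-t)(e-r)_+\,t^e,
\qquad
\sum_{n=0}^{m}\mu(n)\,t^n=-t^{m+1}.
\]
Clearly $T_\emptyset=t^q$, and the first formula gives
\[
T_v=(1-t)\,q\,t^q,\qquad T_a=0,\qquad T_b=(1-t)(q-p)\,t^q .
\]
Now fix $x_v=k$ and $x_a=n$. Summation over $x_b$ gives
\[
(1-t)\big(q+n-\max\{k+n,p\}\big)_+t^{q+n}
=(1-t)\big((q-k)_+-(p-k-n)_+\big)t^{q+n}.
\]
Multiply by $\mu(n)$ and sum over $n$. By the second formula the result is
\[
(1-t)\,t^q\sum_{0\le m<p-k}t^{m+1}=t^{q+1}\big(1-t^{(p-k)_+}\big).
\]
Taking $k=0$, or summing over $k$ against $\mu(k)$, we find
\[
T_{ab}=t^{q+1}(1-t^p),\qquad
T_{vab}=t^{q+1}\big((1-t)p-(1+t)(1-t^p)\big).
\]
Therefore
\[
T_v=T_a+T_b+t^{-1}(1+t)T_{ab}+t^{-1}T_{vab},\qquad
T_\emptyset=t^{p+q}+t^{-1}T_{ab}.
\]
Multiply by $t^c\prod_{i\in W}\mu(x_i)$ and sum over the weights on $W$. The
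first equality yields (II). The second yields (III), because in that case
$\omega_{G[X]}(x)+\omega_{G[Y]}(x)=c+p+q$.
\end{proof}

The proof of (I) subdivides an edge of the orthant. Compare the edge
subdivision formula for local $h$-polynomials in \cite{Ath}.

For $S\subset V$ let $\rho(S)=\sum_{i\in S}\eb_i$. The stable set polytope
$\Qc_G$ is the convex hull of the vectors $\rho(S)$ with $S$ stable. If $G$ is
perfect, then $\Qc_G=\{x\ge0:\omega_G(x)\le1\}$ by \cite{Chv}.

\begin{Lemma}
\label{basic}
Let $G$ be a graph with $d$ vertices.
\begin{enumerate}
\item[(a)]
The series $\ell_G$ is divisible by $t^{\omega(G)}$.
\item[(b)]
If $G$ is perfect, then $\ell_G$ is a polynomial with nonnegative coefficients
and $t^d\ell_G(1/t)=\ell_G(t)$.
\item[(c)]
If the complement of $G$ is bipartite, then $\ell_G$ is zero or a positive
multiple of $t^{d/2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
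If $x$ has $z$ zero coordinates, its summand in $\ell_G$ has order
$\omega_G(x)+z\ge\omega(G)$. This proves (a).

For (b), note that
$h^*(\Qc_{G[F]},t)=(1-t)^{|F|}\sum_{x\in\ZZ_{\ge0}^F}t^{\omega_G(x)}$. Since
$\mu(n)=(1-t)-\delta_{n,0}$, we get
\[
\ell_G=\sum_{F\subset V}(-1)^{d-|F|}\,h^*(\Qc_{G[F]},t).
\]
Take a pulling triangulation of $\Qc_G$ in which the origin is pulled first. It
is unimodular by \cite[Theorem 2.6]{OH}. The link of the origin projects
radially to a triangulation of the simplex with vertices $\eb_i$, $i\in V$, and
its restriction to the face $F$ has $h$-polynomial $h^*(\Qc_{G[F]},t)$. So
$\ell_G$ is the local $h$-polynomial of a geometric triangulation of a simplex.
Such a polynomial is symmetric and nonnegative
\cite[Theorem 3.3 and Corollary 4.7]{Sta}.

In (c), the graph is perfect and $V$ is a union of two cliques. Hence
$\omega_G(x)+z\ge(d-z)/2+z\ge d/2$, and (b) finishes the proof.
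\end{proof}

Let $\Gamma_d$ be the set of finite sums $\sum_j c_jt^j(1+t)^{d-2j}$ with
$c_j\ge0$, taken over integers $j\le d/2$. Negative $j$ are allowed, but they
cannot occur when the sum is a polynomial. One has
$\Gamma_d\Gamma_e\subset\Gamma_{d+e}$, $1+t\in\Gamma_1$ and
$t^{\pm1}\in\Gamma_{\pm2}$. A nonzero element of $\Gamma_d$ has order at most
$d/2$.

For $n\in\ZZ_{\ge0}^V$, let $G(n)$ be the graph obtained by replacing each
vertex $i$ with a clique of $n_i$ copies of $i$. It has $|n|=\sum_i n_i$
vertices. We call $G$ {\em locally $\gamma$-positive} if
$\ell_{G(n)}\in\Gamma_{|n|}$ for every $n$. This property is inherited by
induced subgraphs and by joins.

\begin{Corollary}
\label{reduce}
A graph $G$ is locally $\gamma$-positive in each of the following cases:
\begin{enumerate}
\item[(a)]
its complement is bipartite;
\item[(b)]
the hypothesis of {\rm (I)} holds, and $G^+-u$ and $G^+-v$ are locally
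$\gamma$-positive;
\item[(c)]
the hypothesis of {\rm (II)} holds, and $G^\sharp-v$ is locally
$\gamma$-positive;
\item[(d)]
the hypothesis of {\rm (III)} holds, and $G^\sharp[X\cup\{a\}]$ and
$G^\sharp[Y\cup\{b\}]$ are locally $\gamma$-positive.
\end{enumerate}
\end{Corollary}

\begin{proof}
Case (a) follows from Lemma \ref{basic} (c), applied to each $G(n)$.

In case (b) we prove $\ell_{G^+(n)}\in\Gamma_{|n|}$ by induction on $n_u+n_v$.
It holds by assumption if $n_un_v=0$. Otherwise choose a copy of $u$ and a copy
of $v$. An induced path of length $3$ between them could contain neither a copy
of $w$ nor two copies of one vertex, so there is no such path. Thus (I) applies
to $G^+(n)$, and the vertex which it adds is a further copy of $w$. In all four
terms on the right, $n_u+n_v$ has decreased.

For (c) and (d), fix $n$ and put $f_k=\ell_{G^\sharp(n+k\eb_a+k\eb_b)}$. By
Lemma \ref{basic} (a), $t^{2k}$ divides $f_k$. We claim that
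$f_0\in\Gamma_{|n|}$ provided that
\begin{equation}
\label{step}
g_k:=f_k-t^{-1}f_{k+1}\in\Gamma_{|n|+2k}\qquad\text{for all }k\ge0.
\end{equation}
Indeed, $t^{-k}f_k\to0$ in $\ZZ[[t]]$, so $f_0=\sum_k t^{-k}g_k$. The $k$th
term lies in $\Gamma_{|n|}$ and has order at least $k$. It therefore vanishes
for $k>|n|/2$, and the claim follows.

In case (c) we use induction on $n_v$, the case $n_v=0$ being the assumption.
For $n_v>0$, apply (II) to a copy of $v$ in $G^\sharp(n+k\eb_a+k\eb_b)$. The
two added vertices are further copies of $a$ and $b$. So $g_k$ is the sum of
the first three terms of (II), each of which has one copy of $v$ fewer, and
\eqref{step} holds.

In case (d), apply (III) to the same graph, partitioned into the copies of
$X\cup\{a\}$ and the copies of $Y\cup\{b\}$. Again the added vertices are
copies of $a$ and $b$. Now $g_k$ is the product of the series of the two parts,
and \eqref{step} holds by assumption.
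\end{proof}

\begin{Example}
A single vertex has $\ell_G=0$. For two isolated vertices (I) gives $\ell_G=t$,
and for three it gives $\ell_G=t(1+t)$. In the latter case one may also use
(II). Then $G^\sharp-v$ is a path on four vertices, with polynomial $t^2$, and
the other three terms vanish.
\end{Example}

\section{Polytopes with $\gamma$-positive $h^*$-polynomials}
Let $\Pc\subset\RR^d$ be a locally anti-blocking Gorenstein Fano polytope. For
$\varepsilon\in\{\pm1\}^d$, let $G_\varepsilon$ be the perfect graph on $[d]$
for which the part of $\Pc$ in the orthant of $\varepsilon$ is
$\varepsilon\Qc_{G_\varepsilon}$. For $F\subset[d]$ and $\sigma\in\{\pm1\}^F$,
put $G_\sigma=G_\varepsilon[F]$, where $\varepsilon$ is any extension of
$\sigma$. The next formula is a form of Stanley's locality formula \cite{Sta};
see also \cite[Section 3]{OT}.

\begin{Lemma}
\label{formula}
One has
\[
h^*(\Pc,t)=\sum_{F\subset[d]}\ \sum_{\sigma\in\{\pm1\}^F}
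(1+t)^{d-|F|}\,\ell_{G_\sigma}(t).
\]
\end{Lemma}

\begin{proof}
Let $\|x\|$ be the least $n$ with $x\in n\Pc$. On the orthant of $\varepsilon$
it equals $\omega_{G_\varepsilon}(\varepsilon x)$, and
$h^*(\Pc,t)=(1-t)^d\sum_{x\in\ZZ^d}t^{\|x\|}$. Extend $\mu$ by zero to the
negative integers. Then $1-t=\mu(n)+\mu(-n)+(1+t)\delta_{n,0}$ for all
$n\in\ZZ$. Substitute this, with $n=x_i$, for the $i$th factor $1-t$ and
expand.
\end{proof}

We now recall some graph theory. An {\em even pair} consists of two nonadjacent
vertices such that every induced path between them has even length. A
{\em prism} consists of two disjoint triangles joined by three disjoint paths,
with no further edges. The classes we treat are the following.
\begin{itemize}
\item
An {\em Artemis graph} has no induced odd hole, no induced antihole on at least
five vertices, and no induced prism. Meyniel graphs, weakly chordal graphs and
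perfectly orderable graphs are Artemis \cite{MT}.
\item
A {\em cocomparability graph} is a graph whose edges are the incomparable pairs
of a finite poset.
\item
A graph is {\em unipolar} if deleting some clique leaves a disjoint union of
cliques. A {\em generalized split graph} is a unipolar graph or the complement
of one.
\end{itemize}
All of these graphs are perfect. We shall use three theorems. A graph is
perfect if and only if it has no induced odd hole or odd antihole \cite{CRST}.
Contracting an even pair of a perfect graph gives a perfect graph \cite{FU}.
Every Artemis graph which is not complete has an even pair whose contraction is
again Artemis \cite{MT}.

\begin{Lemma}
\label{closure}
Let $G$ be a perfect graph.
\begin{enumerate}
\item[(a)]
Let $u,v$ be an even pair. Then $G^+$ is perfect, and it is Artemis if $G$ and
$G^+-u-v$ are. Each of $G^+-u$ and $G^+-v$ is isomorphic to a graph obtained
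from $G$ by adding at least one edge.
\item[(b)]
Suppose that the hypothesis of {\rm (II)} holds with $A$ and $B$ nonempty. Then
$G^\sharp-v$ is perfect and has fewer stable sets of size $3$ than $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) In $G^+$ the set $N[w]$ contains $N[u]$ and $N[v]$. In a hole, an antihole
on at least five vertices or a prism, no closed neighborhood contains another.
So an induced subgraph of one of these types lies in $G$ or in $G^+-u-v$. This
gives the first two assertions. For the last, identify $w$ with the deleted
vertex.

(b) Let $Z$ be an odd hole or odd antihole of $G^\sharp-v$. It contains $a$ or
$b$, say $a$. The non-neighbors of $a$ in $Z$ lie in $A$. Recall that a vertex
of $B$ has no neighbor in $A$, whereas $b$ is adjacent to all of $A$.

If $Z$ is a hole, the non-neighbors of $a$ form a path with at least two
vertices, and each neighbor of $a$ in $Z$ is adjacent to exactly one vertex of
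this path. Hence $Z$ avoids $B\cup\{b\}$. If $Z$ is an antihole, no vertex of
$Z$ other than $a$ is nonadjacent to both non-neighbors of $a$. So $Z$ avoids
$B$, and then also $b$, which would have no non-neighbor in $Z$. In either
case, replacing $a$ by $v$ produces a copy of $Z$ in $G$, a contradiction.

Replacing $a$ or $b$ by $v$ maps the stable triples of $G^\sharp-v$ injectively
to those of $G$. The image omits the triples formed by $v$, a vertex of $A$ and
a vertex of $B$.
\end{proof}

\begin{Theorem}
\label{classes}
Artemis graphs, cocomparability graphs and generalized split graphs are locally
$\gamma$-positive.
\end{Theorem}

\begin{proof}
{\bf (Artemis graphs)}
We use induction on the number of nonadjacent pairs. Complete graphs are
covered by Corollary \ref{reduce} (a). Otherwise choose an even pair $u,v$
whose contraction is Artemis. By Lemma \ref{closure} (a), the graphs $G^+-u$
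and $G^+-v$ are Artemis and have fewer nonadjacent pairs. Apply
Corollary \ref{reduce} (b).

\smallskip
\noindent
{\bf (Cocomparability graphs)}
We use induction on the number of stable triples, which are the three-element
chains of the poset. If there is none, the complement of $G$ is bipartite.
Otherwise choose $v$ such that $A=\{i:i<v\}$ and $B=\{i:i>v\}$ are both
nonempty. The hypothesis of (II) holds. Delete $v$ from the poset, then adjoin
a maximal element $a$ lying above exactly the elements of $A$ and a minimal
element $b$ lying below exactly those of $B$. The result is a poset whose
incomparability graph is $G^\sharp-v$. Apply Lemma \ref{closure} (b) and
Corollary \ref{reduce} (c).

\smallskip
\noindent
{\bf (Unipolar graphs)}
Let $C$ be a clique such that the components $K_1,\ldots,K_r$ of $G-C$ are
cliques. We may assume $r\ge1$. Suppose that some $v\in C$ has non-neighbors in
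two components. Let $A$ consist of its non-neighbors in one of them, and $B$ of
its remaining non-neighbors. Then $G^\sharp-v$ is unipolar, with the clique
$(C\setminus\{v\})\cup\{a,b\}$, and has fewer stable triples. By
Corollary \ref{reduce} (c) and induction, we may thus assume that
$C=C_1\sqcup\cdots\sqcup C_r$, where all non-neighbors of vertices of $C_j$ lie
in $K_j$.

For graphs of this form we use induction on the number of indices $j$ with
$|K_j\cup C_j|\ge2$. If there is none, then $G$ has no edges and is a
cocomparability graph. Otherwise let $|K_1\cup C_1|\ge2$. The hypothesis of
(III) holds for $X=K_1\cup C_1$, $A=K_1$ and $B=K_2\cup\cdots\cup K_r$. The
graph $G^\sharp[X\cup\{a\}]$ is covered by the two cliques $K_1$ and
$C_1\cup\{a\}$. The graph $G^\sharp[Y\cup\{b\}]$ has the same form as $G$, with
$(K_1,C_1)$ replaced by $(\{b\},\emptyset)$. Apply
Corollary \ref{reduce} (a) and (d).

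\smallskip
\noindent
{\bf (Complements of unipolar graphs)}
We show that these are Artemis. Such a graph, and each of its induced
subgraphs, has a stable set $S$ such that no three vertices outside $S$ span
exactly one edge. We check that the forbidden subgraphs have no such $S$.

In an antihole on at least five vertices, three consecutive vertices of the
complementary cycle avoid $S$, and they span exactly one edge. In an odd hole
of length at least $7$, some edge avoids $S$. The vertices adjacent to neither
of its ends must lie in $S$, but two of them are adjacent.

In a prism, let $a_1a_2a_3$ be one of the two triangles and let $a_i'$ follow
$a_i$ on its path. We may assume $a_1,a_2\notin S$. Then every vertex other
than $a_1,a_2,a_3,a_1',a_2'$ lies in $S$. In particular $a_3'\in S$, so
$a_3\notin S$. The edges $a_1a_3$ and $a_2a_3$ now force $a_2',a_1'\in S$. Thus
$S$ contains the other triangle, which is absurd.
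\end{proof}

We turn to arbitrary perfect graphs. By Lemma \ref{basic} (b) we can write
\[
\ell_G=\sum_{j\ge0}\xi_j(G)\,t^j(1+t)^{d-2j},
\]
where $d$ is the number of vertices and $\xi_j(G)=0$ for $j>d/2$. The next
lemma is an instance of Kouchnirenko's theory of Newton filtrations \cite{Kou}.
We include a proof of the form we need.

\begin{Lemma}
\label{critical}
Let $G$ be a perfect graph on $[d]$, and let $f\in\CC[y_1,\ldots,y_d]$ be a
generic linear combination of the monomials $y^{\rho(S)}$ with $S$ stable. Let
$M_k$ be the span of the monomials $y^{x-\one}$ with $x\ge\one$ and
$\omega_G(x)\le k$, and let $\lambda_k$ be the sum of the coefficients of
$1,t,\ldots,t^k$ in $\ell_G$. Then $\lambda_k\le\dim M_k$, and the restrictions
of the elements of $M_k$ to the critical points of $f$ span a space of
dimension at most $\lambda_k$.
\end{Lemma}

\begin{proof}
Put $\theta_i=y_i\,\partial f/\partial y_i$. For a face $\Fc$ of $\Qc_G$, let
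$f_\Fc$ be the part of $f$ supported on $\Fc$. Since $f$ is generic, $f_\Fc$
has no singular zero in the torus. If ${\bf0}\notin\Fc$, then $\Fc$ lies in a
hyperplane $\sum_{i\in C}x_i=1$, so that
$f_\Fc=\sum_{i\in C}y_i\,\partial f_\Fc/\partial y_i$. Hence the polynomials
$y_i\,\partial f_\Fc/\partial y_i$, $i\in[d]$, have no common zero in the
torus.

It follows that, for each $F\subset[d]$, the restrictions of the $\theta_i$
with $i\in F$, together with the generator corresponding to the origin, form a
linear system of parameters of the Ehrhart ring of $\Qc_{G[F]}$. That ring is
Cohen--Macaulay \cite{Hoc}, so these $\theta_i$ form a regular sequence.

Consider the forms $y^x\bigwedge_{i\in I}dy_i/y_i$ with $x\in\ZZ_{\ge0}^d$ and
$\omega_G(x)\le k-d+|I|$, graded by $|I|$. Those with $x\ge\rho(I)$ are
polynomial forms, and they span a complex $K$ with differential
$df\wedge{}=\sum_i\theta_i\,dy_i/y_i\wedge{}$. For $T\subset[d]$, let $C_T$ be
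spanned by those with $T\subset I$ and $x_i=0$ for all $i\in T$, with the
differential $\sum_{i\notin T}\theta_i|_{y_T=0}\,dy_i/y_i\wedge{}$. This is a
graded strand of the Koszul complex of the regular sequence for
$F=[d]\setminus T$, so it has cohomology only in degree $d$. The projections,
with the usual signs, give a sequence of complexes
\[
0\to K\to C_\emptyset\to\bigoplus_{|T|=1}C_T\to\bigoplus_{|T|=2}C_T\to\cdots .
\]
It is exact, because for fixed $(x,I)$ the terms after $K$ form the augmented
cochain complex of the simplex on $\{i\in I:x_i=0\}$. Hence $H^p(K)=0$ for
$p<d$, and $\dim H^d(K)=\sum_p(-1)^{d-p}\dim K^p$. This number is the
coefficient of $t^k$ in
\[
\frac1{1-t}\sum_{I\subset[d]}(-t)^{d-|I|}\sum_{x\ge\rho(I)}t^{\omega_G(x)}
=\frac{\ell_G}{1-t},
\]
that is, $\lambda_k$. Finally, $K^d=M_k\,dy_1\wedge\cdots\wedge dy_d$, and the
forms in $df\wedge K^{d-1}$ vanish at the critical points of $f$. Both bounds
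follow.
\end{proof}

\begin{Theorem}
\label{four}
Every perfect graph $G$ satisfies $\xi_j(G)\ge0$ for $j\le4$.
\end{Theorem}

\begin{proof}
If $\omega(G)\le2$, then $G$ is bipartite, hence Artemis, and
Theorem \ref{classes} applies. If $\omega(G)\ge j$, then $\xi_j(G)$ is the
coefficient of $t^j$ in $\ell_G$, which is nonnegative by Lemma \ref{basic}.
This settles $j\le3$.

For $j=4$ we use induction on the number $d$ of vertices and then on the number
of nonadjacent pairs. We may assume $\omega(G)=3$ and $d\ge8$. If $u,v$ is an
even pair, then (I) gives
\[
\xi_4(G)=\xi_4(G^+-u)+\xi_4(G^+-v)+\xi_4(G^+-u-v)+\xi_3(G-u-v),
\]
which is nonnegative by Lemma \ref{closure} (a) and induction. So suppose that
$G$ has no even pair.

We claim that every vertex $v$ lies in a triangle. If $v$ has degree at most
$1$, it forms an even pair with a vertex at distance $2$ or in another
component. If $N(v)$ is stable and has two elements, take an induced path
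between them which avoids $v$. The neighbors of $v$ cut it into subpaths, each
of which forms a hole with $v$ and therefore has even length. So these two
elements form an even pair. This proves the claim.

Write $\ell_G=c_3t^3+c_4t^4+\cdots$, so that $\xi_4(G)=c_4-(d-6)c_3$. By the
claim, $M_3$ consists of the constants, so $c_3\le1$ by Lemma \ref{critical}.
We may assume $c_3=1$, and we must show that $\lambda_4=1+c_4\ge d-5$.

Let $S_1,S_2,S_3$ be the classes of a $3$-coloring of $G$, and let $n_r=|S_r|$.
If $S_r=\{v\}$, then $v$ lies in every triangle and is adjacent to all other
vertices, which forces $\ell_G=0$. Hence every $n_r\ge2$. Consider
\[
f_0=\sum_{r=1}^3\Big(y^{\rho(S_r)}-\sum_{i\in S_r}y_i\Big).
\]
For any $\zeta_1,\zeta_2,\zeta_3$ with $\zeta_r^{n_r-1}=1$, the point with
$y_i=\zeta_r$ for $i\in S_r$ is a critical point of $f_0$. It is nondegenerate,
since the $r$th block of the Hessian has zero diagonal and all its other
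entries equal to $\zeta_r^{n_r-2}$.

For each $r$ choose one subset $S\subset S_r$ of each size $1,\ldots,n_r-2$.
The monomials $y^{\rho(S)}$, together with $1$, are $d-5$ elements of $M_4$.
They restrict to distinct characters of the group of triples
$(\zeta_1,\zeta_2,\zeta_3)$, so they are linearly independent on these critical
points. Nondegenerate critical points and linear independence both persist when
$f_0$ is replaced by a nearby generic $f$. Lemma \ref{critical} now gives
$\lambda_4\ge d-5$.
\end{proof}

We can now prove the results announced in the Introduction.

\begin{Theorem}
\label{main}
Let $\Pc\subset\RR^d$ be a locally anti-blocking Gorenstein Fano polytope.
\begin{enumerate}
\item[(a)]
One has $\gamma_j(\Pc)\ge0$ for $j\le4$. In particular, $h^*(\Pc,t)$ is
$\gamma$-positive if $d\le9$.
\item[(b)]
If every $G_\varepsilon$ is a join of Artemis graphs, cocomparability graphs
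and generalized split graphs, then $h^*(\Pc,t)$ is $\gamma$-positive.
\item[(c)]
For all perfect graphs $G_1$ and $G_2$ on $[d]$, part {\rm (a)} applies to
$\Pc(G_1,G_2)$. Its $h^*$-polynomial is $\gamma$-positive if each of $G_1$ and
$G_2$ belongs to one of the three classes in {\rm (b)}.
\item[(d)]
Among all pairs $(G_1,G_2)$ of perfect graphs on $[d]$, the proportion for
which $h^*(\Pc(G_1,G_2),t)$ is $\gamma$-positive tends to $1$ as $d\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma \ref{formula} gives $\gamma_j(\Pc)=\sum_{F,\sigma}\xi_j(G_\sigma)$. Hence
(a) follows from Theorem \ref{four}, and (b) from Theorem \ref{classes}.

For (c), let $x^{(+)}$ and $x^{(-)}$ be the positive and negative parts of
$x\in\RR^d$. If $x=x'-x''$ with $x',x''\ge0$, then $x^{(+)}\le x'$ and
$x^{(-)}\le x''$. Consequently
\[
\Pc(G_1,G_2)=\{x:\omega_{G_1}(x^{(+)})+\omega_{G_2}(x^{(-)})\le1\}.
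\]
So this polytope is locally anti-blocking, and $G_\varepsilon$ is the join of
$G_1[W]$ and $G_2[[d]\setminus W]$, where $W=\{i:\varepsilon_i=1\}$. The three
classes are closed under taking induced subgraphs, so (b) applies.

Pr\"omel and Steger \cite{PS} proved that the proportion of generalized split
graphs among the perfect graphs on $[d]$ tends to $1$. Thus (d) follows from
(c).
\end{proof}

\begin{Example}
\label{nonflag}
Let $G_1$ be the complement of the cycle $123456$, together with an isolated
vertex $7$. It is a cocomparability graph. It is not a comparability graph, and
its complement is not bipartite. For any $G_2$, the maximum of
$x_1+\cdots+x_6-x_7$ on $\Pc(G_1,G_2)$ is attained on the face spanned by the
six vectors $\eb_i+\eb_{i+1}$, with indices modulo $6$. These are the only
integer points of that face, and their only affine dependence is
\[
(\eb_1+\eb_2)+(\eb_3+\eb_4)+(\eb_5+\eb_6)
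=(\eb_2+\eb_3)+(\eb_4+\eb_5)+(\eb_6+\eb_1).
\]
Both lattice triangulations of the face therefore have a minimal nonface of
size $3$. So $\Pc(G_1,G_2)$ has no flag lattice triangulation, and neither of
the earlier results listed in the Introduction applies to it.
\end{Example}

By Lemma \ref{formula}, the conjecture of Ohsugi and Tsuchiya holds if every
perfect graph is locally $\gamma$-positive. We finish by describing the graphs
for which this remains to be decided.

\begin{Theorem}
\label{minimal}
If some locally anti-blocking Gorenstein Fano polytope has an $h^*$-polynomial
which is not $\gamma$-positive, then there is a perfect graph $G$ which is not
locally $\gamma$-positive and satisfies the following conditions:
\begin{enumerate}
\item[(i)]
$G$ has no even pair;
\item[(ii)]
$G-N[v]$ is connected or empty for every vertex $v$;
\item[(iii)]
$G$ has no partition as in {\rm (III)} with $|X|,|Y|\ge2$;
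\item[(iv)]
$G$ has a stable set of size $3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{formula}, some perfect graph is not locally $\gamma$-positive.
Choose one with the fewest stable triples, then with the fewest nonadjacent
pairs, and then with the fewest vertices. Conditions (i) and (ii) follow from
Lemma \ref{closure} and Corollary \ref{reduce} (b) and (c).

Suppose that (iii) fails. If $A$ or $B$ is empty, then $G$ is the join of two
proper induced subgraphs. Otherwise the two graphs in
Corollary \ref{reduce} (d) are isomorphic to proper induced subgraphs of $G$.
Either case contradicts minimality.

A perfect graph with no stable triple has bipartite complement, so (iv) follows
from Corollary \ref{reduce} (a).
\end{proof}

Graphs satisfying (i)--(iv) do exist, for instance the line graph of $K_{3,3}$.
The recurrences of Theorem \ref{identities} do not simplify them, and the full
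conjecture remains open.

\begin{thebibliography}{99}
\bibitem{Ath}
C. A. Athanasiadis, Flag subdivisions and $\gamma$-vectors,
{\em Pacific J. Math.} {\bf 259} (2012), 257--278.

\bibitem{BR}
W. Bruns and T. R\"omer, $h$-vectors of Gorenstein polytopes,
{\em J. Combin. Theory Ser. A} {\bf 114} (2007), 65--76.

\bibitem{Choi}
S. Choi, Singer vanishing and Gal's conjecture, arXiv:2612.19833.

\bibitem{CRST}
M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas,
The strong perfect graph theorem, {\em Ann. of Math.} {\bf 164} (2006), 51--229.

\bibitem{Chv}
V. Chv\'atal, On certain polytopes associated with graphs,
{\em J. Combin. Theory Ser. B} {\bf 18} (1975), 138--154.

\bibitem{Fer}
L. Ferroni, Symmetric edge polytopes are not gamma-positive, arXiv:2607.02424.

\bibitem{FU}
J. Fonlupt and J. P. Uhry, Transformations which preserve perfectness and
$h$-perfectness of graphs, {\em Ann. Discrete Math.} {\bf 16} (1982), 83--95.

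\bibitem{Hibi}
T. Hibi, Dual polytopes of rational convex polytopes,
{\em Combinatorica} {\bf 12} (1992), 237--240.

\bibitem{Hoc}
M. Hochster, Rings of invariants of tori, Cohen--Macaulay rings generated by
monomials, and polytopes, {\em Ann. of Math.} {\bf 96} (1972), 318--337.

\bibitem{KOS}
F. Kohl, M. Olsen and R. Sanyal, Unconditional reflexive polytopes,
{\em Discrete Comput. Geom.} {\bf 64} (2020), 427--452.

\bibitem{Kou}
A. G. Kouchnirenko, Poly\`edres de Newton et nombres de Milnor,
{\em Invent. Math.} {\bf 32} (1976), 1--31.

\bibitem{LT}
F. Liu and J. Tang, Gal's conjecture for the $h^*$-polynomials of Gorenstein
polytopes, arXiv:2612.28518.

\bibitem{MT}
F. Maffray and N. Trotignon, A class of perfectly contractile graphs,
{\em J. Combin. Theory Ser. B} {\bf 96} (2006), 1--19.

\bibitem{OH}
H. Ohsugi and T. Hibi, Reverse lexicographic squarefree initial ideals and
Gorenstein Fano polytopes, {\em J. Commut. Algebra} {\bf 10} (2018), 171--186;
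arXiv:1410.4786.

\bibitem{OST}
H. Ohsugi, K. Shibata and A. Tsuchiya, Perfectly contractile graphs and
quadratic toric rings, {\em Bull. Lond. Math. Soc.} {\bf 55} (2023), 1264--1274.

\bibitem{OTbip}
H. Ohsugi and A. Tsuchiya, Reflexive polytopes arising from bipartite graphs
with $\gamma$-positivity associated to interior polynomials,
{\em Selecta Math.} {\bf 26} (2020), Paper No. 59.

\bibitem{OTchain}
H. Ohsugi and A. Tsuchiya, Enriched chain polytopes,
{\em Israel J. Math.} {\bf 237} (2020), 485--500.

\bibitem{OT}
H. Ohsugi and A. Tsuchiya, The $h^*$-polynomials of locally anti-blocking
lattice polytopes and their $\gamma$-positivity,
{\em Discrete Comput. Geom.} {\bf 66} (2021), 701--722; arXiv:1906.04719.

\bibitem{PS}
H. J. Pr\"omel and A. Steger, Almost all Berge graphs are perfect,
{\em Combin. Probab. Comput.} {\bf 1} (1992), 53--79.

\bibitem{Sta}
R. P. Stanley, Subdivisions and local $h$-vectors,
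{\em J. Amer. Math. Soc.} {\bf 5} (1992), 805--851.
\end{thebibliography}

\end{document}
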